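\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Bounding a Dune Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive exact bounds on the extent of a barchan field fed by a finite source of sand. In the model of Lima, Sauermann, Herrmann and Kroy, whose simulations showed confinement to a stripe, we prove that dunes of bounded size always stay within a distance of order $\sqrt{x\ln x}$ of the stripe, $x$ being the distance from the source. We also prove that the field ends at a finite $x$. The cause is a leak of sand which no arrangement of the dunes can close. For any outflux law and any collision or calving rule that keep the sizes in a fixed range, a supply $J$ sustains at most of order $J^3$ dunes, which on time average occupy a length at most of order $J^2$. Both exponents are optimal in this class. Even with unbounded sizes, an infinite homogeneous corridor is impossible.
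\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Where a steady wind carries a limited amount of sand over hard ground, the sand gathers into the crescent--shaped dunes known as barchans \cite{bagnold}. A barchan traps the grains that reach its back and releases grains from its two horns, so it lives on what the dunes upwind of it lose. Thousands of them travel together in corridors. The field of southern Morocco starts from beaches near Tarfaya and can be followed for about 300 km \cite{elbelrhiti}.

Lima, Sauermann, Herrmann and Kroy \cite{lima} described such a field by individual dunes coupled through a laterally diffusing sand flux. In their simulations the dunes remained in a stripe over 50 km. Hersen et al.\ \cite{hersen} then showed that the sand balance of a single barchan is unstable, whereas Ref.~\cite{lima} had taken it to be stable. Most later work has therefore concerned the selection of the dune size, by collisions \cite{duran,genois}, by the calving of small dunes \cite{worman}, or by both \cite{robson}; see \cite{franklin} for a recent review. The simulations of Robson and Baas \cite{robson} give swarms whose dune size and, for certain injection densities, number density do not change downwind. The analytical treatments are of mean--field type \cite{hersen,duran,annibale}. The collimation of the Moroccan field was raised as an open question in Ref.~\cite{elbelrhiti}. For a single linear dune it is known that losses along the flanks set a finite length \cite{rozier}, but we know of no bound on the width or the length of a barchan field.

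Does the confinement persist at all times, and does it need stable dunes? Can dunes which feed one another carry a corridor arbitrarily far? How many dunes can a given source sustain? In this work we answer these questions without a mean--field approximation and without any assumption on the correlations between the dunes. The main step is an inequality between the sand that escapes from a group of dunes and the cross--section of the group. It shows that a field of size--selected dunes is limited in the wind direction as well. A second argument gives the lateral confinement, for stable and unstable dunes alike.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wind and sand flux}

The wind blows in the $x$--direction over the non--erodible half--plane $x\ge0$. Free grains are much faster than dunes. As in Ref.~\cite{lima}, the volume flux $\Phi(x,y)$ between the dunes therefore obeys at each instant
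\begin{equation}
  \frac{\partial\Phi}{\partial x}=\ell\,\frac{\partial^2\Phi}{\partial y^2},
  \label{eq:diff}
\end{equation}
where the length $\ell>0$ is the lateral diffusion constant divided by the grain velocity. We write $F(x)=\int\Phi\,dy$ for the total free flux through the section $x$.

Equivalently, the lateral displacement of a grain is a Brownian motion $B(x)$ of variance $2\ell x$. We denote the average over $B$ by $\mathbb E$ and use two elementary facts. After a distance $x$ the probability density of the displacement is at most $1/\sqrt{4\pi\ell x}$. By the reflection principle, the range of the path over this distance has the mean
\begin{equation}
  \mathbb E\,(\max B-\min B)=4\sqrt{\ell x/\pi}.
  \label{eq:range}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Barchan dunes}

Dune $i$ has a centre $(x_i,y_i)$, a width $w_i$ and a volume $V_i$. It absorbs all the flux that arrives on the open segment $S_i=(y_i-w_i/2,\,y_i+w_i/2)$ of the section $x_i$, and emits a volume $Q_i$ per unit time, half from each horn. Thus
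\begin{equation}
  \dot V_i=\int_{S_i}\Phi\,dy-Q_i .
  \label{eq:balance}
\end{equation}
Dunes with the same $x_i$ act on the flux in an arbitrary fixed order.

We allow both of the usual descriptions of the horns. \emph{Point horns} are $\delta$--sources at the ends of $S_i$ \cite{lima}. \emph{Saturated horns} are the two end parts of $S_i$, each of width $Q_i/2\Phi_h\le w_i/2$, from which the sand leaves with a flux $\Phi_h$ common to all dunes \cite{hersen,worman}.

The outflux law is left free. With $\Phi_0$ the saturated flux on flat ground, it may be the stable law $Q=\Phi_0w(a_0+a_1w)$ of Ref.~\cite{lima} or the unstable law $Q=\Phi_0(\Delta+\alpha w)$ of Ref.~\cite{hersen}. We only require a minimal size, at which a shrinking dune is removed, so that
\begin{equation}
  w_i\ge w_->0,\qquad V_i\ge V_->0,\qquad Q_i\ge Q_->0 .
  \label{eq:min}
\end{equation}
We call a field \emph{size--selected} if in addition
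\begin{equation}
  w_i\le w_+,\qquad V_i\le V_+,\qquad Q_i\le Q_+ .
  \label{eq:max}
\end{equation}
This is the regime reported in Ref.~\cite{lima} and observed in real corridors \cite{elbelrhiti}. We need not know what causes it. In a statement about a given time, the constants in Eq.~(\ref{eq:max}) may simply be the largest values that have occurred until then. Section~\ref{sec:free} does without Eq.~(\ref{eq:max}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The barchan field}

\subsection{The motion of the dunes}

In the model of Ref.~\cite{lima}, written in continuous time,
\begin{equation}
  V_i=b\,w_i^3,\qquad \dot x_i=v_i=\frac{c}{w_i},\qquad
  V_i\,\dot y_i=\int_{S_i}(y-y_i)\,\Phi\,dy .
  \label{eq:motion}
\end{equation}
The last equation says that captured sand shifts the centre of mass. Two dunes whose centres come within a distance $d$ are replaced by one dune of the same total volume at their centre of mass. We call this the \emph{coalescence model}, whatever the outflux law. We put $\beta=bc$, so that $v_iV_i=\beta w_i^2$. In a size--selected field the velocities lie between $v_-=c/w_+$ and $v_+=c/w_-$.

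By a \emph{general model} we mean any dynamics that obeys Eqs.~(\ref{eq:diff}), (\ref{eq:balance}) and (\ref{eq:min}), keeps the centres at least a distance $d$ apart, and creates no sand in its collisions or other events. The events are supposed to be finite in number in any finite time. Otherwise the dunes may move, change shape, exchange sand, split and calve in any way. The coalescence model is a special case.

\subsection{Initial and boundary conditions}

The ground is initially bare. A constant free flux and new dunes enter at $x=0$, $|y|\le W/2$. We assume that the total volume supplied in any time interval of duration $t$ is at most
\begin{equation}
  Jt+V_0 .
  \label{eq:supply}
\end{equation}
Here $J$ is the supply rate, and $V_0\ge V_-$ allows for the fact that dunes enter whole. We write $\av{\,\cdot\,}$ for the upper limit of the time average over $[0,t]$ as $t\to\infty$. For results on such averages it suffices that $J$ be the mean supply rate.

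The simulations of Ref.~\cite{lima} used a periodic box of width $3W$. We take the ground to be unbounded in $y$, so that sand leaving on one side does not return on the other.

\subsection{Measures of the field}

Let $N$ be the number of dunes and $\cV$ their total volume. To measure the length we use transverse bands $x'\le x<x'+g$ of thickness
\begin{equation}
  g=\frac{w_-^2}{\pi\ell}.
\end{equation}
Start a band at the most upwind dune, the next one at the first dune not yet covered, and so on. If $M$ bands are needed, we call $\cL=gM$ the \emph{occupied length}. A corridor in which successive dunes are less than $g$ apart in $x$ is at most $2\cL$ long. For $w_-=20$ m and $\ell=0.1$ m, the order of magnitude estimated in Ref.~\cite{elbelrhiti}, $g$ is 1.3 km.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytical scheme}

In this section the time is fixed, and we consider an arbitrary finite group of dunes. Its \emph{leak} $\Gamma$ is the part of its outflux that no member of the group recaptures. Its \emph{cross--section} $C$ is the amount of a uniform unit flux from upwind that it intercepts. A path $y+B(x)$ meets the group exactly when $y$ lies in
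\begin{equation}
  U=\bigcup_iS_i',\qquad S_i'=S_i-B(x_i).
\end{equation}
Hence $C=\mathbb E|U|$, where $|U|$ is the length of $U$. This is the classical relation between heat capacity and the Wiener sausage \cite{spitzer,peres}.

\subsection{The leak of a group of dunes}

One might hope to seal a field by placing a dune in front of nearly every horn. This is impossible, because
\begin{equation}
  \Gamma\ge\kappa\,C,\qquad \kappa=\frac{Q_-}{2w_+},
  \label{eq:leak}
\end{equation}
for every arrangement. Here $w_+$ need only bound the widths within the group.

To prove this we drive all the grains by the same path $B$, which does not alter the mean. A grain leaving dune $i$ at $y$ escapes if $y-B(x_i)$ lies in no $S_j'$ with $j$ downwind of $i$. We may thus regard the shifted segments as opaque screens and look at them from downwind. Then $\Gamma=\mathbb E\,\Gamma_B$, where $\Gamma_B$ is the outflux of the visible parts of the horns. It is enough to show that $\Gamma_B\ge\kappa|U|$ for each path.

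For point horns, cut $U$ into maximal intervals on which the same dune is seen, ignoring single points. None is longer than $w_+$, so there are at least $|U|/w_+$ of them. Let $y$ be the right end of one of them, and take the most downwind dune whose closed shifted segment contains $y$. If $y$ were interior to that segment, this dune would be seen all around $y$, and no interval could end there. So $y$ is a horn of this dune, and it is visible. Each interval thus has its own visible horn, which contributes at least $Q_-/2$.

Saturated horns have a width of at least $\eta=Q_-/2\Phi_h$. Call a point of $U$ \emph{bright} if a horn is seen there, and \emph{dark} otherwise. Going from left to right, collect successive dark intervals of the same dune into a run. The dark length of a run is at most $w_+-2\eta$. Let $y$ be the right end of a run of dune $i$, and let $y'\ge y$ be the beginning of the next dark or uncovered interval. There are two cases:
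\begin{itemize}
\item This interval is uncovered or shows a dune upwind of $i$. Then $S_i'$ ends no later than $y'$, so the right horn of $i$ lies in $[y,y']$.
\item It shows a dune $j$ downwind of $i$. Then $S_j'$ begins no earlier than $y$, so the left horn of $j$ lies in $[y,y']$.
\end{itemize}
In both cases $y'-y\ge\eta$. Every run is therefore followed by its own bright interval of length at least $\eta$, and the bright fraction of $U$ is at least $\eta/w_+$. Multiplying by $\Phi_h|U|$ gives again $\Gamma_B\ge\kappa|U|$.

\subsection{The cross--section of a group of dunes}

We bound $C$ from below by the usual test--measure method for capacities (see \cite{khoshnevisan} for the thermal case). Choose sub--segments $\sigma_k\subset S_k$ and weights $p_k\ge0$, and let $Z$ be the total weight of the sub--segments met by the path $y+B$. Then $\int\mathbb EZ\,dy=\sum_kp_k|\sigma_k|$. Suppose that the conditional mean of $Z$, given the first sub--segment met and the point of impact, never exceeds $A$. Then $\mathbb EZ$ is at most $A$ times the probability of meeting the group, and
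\begin{equation}
  C\ge\frac1A\sum_kp_k|\sigma_k| .
  \label{eq:test}
\end{equation}

\emph{A long group.} Let the group contain $n$ dunes with $x_{k+1}-x_k\ge g$, and take $|\sigma_k|=w_-$ for these. We use the coefficients $u_m=\binom{2m}{m}4^{-m}$ of the series of $(1-z)^{-1/2}$. They satisfy
\[
  \sum_{m=0}^{r}u_mu_{r-m}=1,\qquad
  \sum_{m=0}^{n-1}u_m=2nu_n,\qquad
  u_m\ge\frac1{2\sqrt m}\quad(m\ge1).
\]
The inequality holds because $\sqrt m\,u_m$ increases with $m$. A path leaving $\sigma_i$ meets $\sigma_k$, $k>i$, with a probability of at most
\[
  \frac{w_-}{\sqrt{4\pi\ell g(k-i)}}=\frac1{2\sqrt{k-i}}\le u_{k-i}.
\]
With $p_k=u_{n-k}$ we can thus take $A=\sum_{k=i}^nu_{n-k}u_{k-i}=1$, and Eq.~(\ref{eq:test}) gives
\begin{equation}
  C\ge w_-\sqrt n .
  \label{eq:capn}
\end{equation}
Applied to the $M$ dunes at which the bands start, this reads
\begin{equation}
  C\ge\sqrt{\pi\ell\,\cL}.
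  \label{eq:capL}
\end{equation}

\emph{A numerous group.} For $N$ dunes whose centres are at least $d$ apart we claim that
\begin{equation}
  C^3\ge\tfrac14\,\ell_1\delta^2N,\qquad
  \delta=\min(w_-,d/\sqrt2),\quad \ell_1=\min(\ell,\delta/6).
  \label{eq:capN}
\end{equation}
Take for $\sigma_k$ the central part of $S_k$ of width $\delta$, and $p_k=1$. In a band of thickness $h=\delta\ell_1/\ell\le\delta$, any two centres differ in $y$ by at least $\delta$. A path whose range in the band is $r$ therefore meets at most $2+r/\delta$ sub--segments there. By Eq.~(\ref{eq:range}) the mean of this number is at most $2+4/\sqrt{6\pi}<3$.

We use this estimate in $m$ consecutive bands starting at the first impact, and the bound on the probability density for all the dunes beyond. For any integer $m\ge1$ we can then take
\[
  A=3m+\frac{N\delta}{\sqrt{4\pi\ell hm}}=3m+\frac{6\mu^{3/2}}{\sqrt m},
  \qquad \mu^3=\frac{N^2\delta}{144\pi\ell_1}.
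\]
If $\mu\ge1$, an integer $m$ between $\mu$ and $2\mu$ gives $A\le12\mu$. Hence $C^3\ge(N\delta/12\mu)^3=\pi\ell_1\delta^2N/12$, which implies Eq.~(\ref{eq:capN}). If $\mu<1$, then $N<12\sqrt{\pi/6}<9$, and Eq.~(\ref{eq:capN}) follows from $C\ge\delta$, which holds for every non--empty group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}

We first bound the size of the field for all general models. We then locate the dunes of the coalescence model, and finally drop the assumption of size selection.

\subsection{The size of the field}

\emph{In every size--selected general model, at all times,}
\begin{equation}
  \cV\le\cV_*=\frac{4V_+}{\ell_1\delta^2}\left(\frac J\kappa\right)^3+V_0,
  \qquad N\le N_*=\frac{\cV_*}{V_-},
  \label{eq:volume}
\end{equation}
\emph{and the occupied length satisfies}
\begin{equation}
  \av{\sqrt{\cL}}^2\le\frac1{\pi\ell}\left(\frac J\kappa\right)^2 .
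  \label{eq:length}
\end{equation}
These bounds count all the dunes on the infinite half--plane.

The leak of the whole field is lost for good. Summing Eq.~(\ref{eq:balance}) and using Eq.~(\ref{eq:supply}), we find
\begin{equation}
  \cV(t)-\cV(t_0)\le J(t-t_0)+V_0-\int_{t_0}^t\Gamma\,dt' .
  \label{eq:budget}
\end{equation}
It follows that $\av\Gamma\le J$, and Eqs.~(\ref{eq:leak}) and (\ref{eq:capL}) give Eq.~(\ref{eq:length}). Since $N\ge\cV/V_+$, Eqs.~(\ref{eq:leak}) and (\ref{eq:capN}) give, for the field or for any group in it,
\begin{equation}
  \Gamma\ge\kappa C\ge K\,\cV^{1/3},\qquad
  K=\kappa\left(\frac{\ell_1\delta^2}{4V_+}\right)^{1/3}.
  \label{eq:third}
\end{equation}
Thus $\Gamma\ge J$ whenever $\cV\ge(J/K)^3$. We apply Eq.~(\ref{eq:budget}) from the last time at which $\cV$ did not exceed $(J/K)^3$ and obtain $\cV\le(J/K)^3+V_0$. This is Eq.~(\ref{eq:volume}).

The bounds on $\cV$ and $\cL$ do not involve $V_-$. They remain true if a dying dune returns all its sand to the wind at the minimal width, as in Ref.~\cite{worman}. The finite size is thus not an effect of removing small dunes.

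\emph{The exponents 3 and 2 cannot be lowered within the class of general models.} To see this, take dunes of a fixed width whose saturated horns cover the whole segment, and an influx $\Phi_h$ on $|y|<W/2$. Let the dunes enter inside the stripe with the volume $V_+$, on a rectangular lattice of density $\rho$. They move straight on with a common velocity $v$ until they have shrunk to $V_-$. Then $J=W(\Phi_h+\rho vV_+)$, and we let $W$ grow with the other dune parameters fixed.

In this example $\Phi/\Phi_h$ is the probability that a Brownian path traced upwind meets a dune or the inlet. It is at most the probability that the path visits the stripe. So no dune gains sand, and Eq.~(\ref{eq:range}) gives $F(X)-F(0)\le4\Phi_h\sqrt{\ell X/\pi}$. This difference is the rate at which the dunes upwind of $X$ lose volume. Dunes enter at the rate $\rho vW$, and each one that is removed has lost $V_+-V_-$. Consequently at least half of them reach
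\[
  X=\frac\pi\ell\left[\frac{\rho vW(V_+-V_-)}{8\Phi_h}\right]^2\propto J^2 .
\]
The mean number of dunes in $[0,X]$ is then at least $\rho WX/2\propto J^3$. A band holds only $O(W)$ dunes, so their mean occupied length is at least a fixed fraction of $X$. As it never exceeds $X+g$, also $\av{\sqrt\cL}^2$ is at least a constant times $J^2$.

The condition $\ell>0$ is necessary. For $\ell=0$ and saturated horns, equal dunes on a common axis hand their outflux on without loss, and a finite supply feeds an arbitrarily long file.

\subsection{The confinement of the field}

\emph{In the size--selected coalescence model, at all times, the centre $(x,y)$ of every dune satisfies}
\begin{equation}
  |y|\le\frac W2+\max\left\{2\sqrt{\ell_*x\Lambda},\;w_+\Lambda\right\}
  \label{eq:envelope}
\end{equation}
\emph{and}
\begin{equation}
  x\le L_*=\max\left\{\frac{16F_*^2}{\pi\ell\kappa^2},\;
  3(N_*+1)(v_+\tau+d)\right\},
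  \label{eq:reach}
\end{equation}
\emph{where}
\begin{gather*}
  \ell_*=\max\left(\ell,\frac{Q_+}{7\beta}\right),\qquad
  \Lambda=1+\ln\frac{Jx/v_-+V_0}{V_-},\\
  F_*=J+2N_*Q_+,\qquad \tau=3\cV_*^{2/3}/K .
\end{gather*}
The field therefore never leaves a fixed bounded region.

\emph{Lateral direction.} We use an exponential weight, as in a Chernoff bound. Fix $x_0>0$ and $0<\theta\le2/w_+$, and put
\[
  \psi=e^{\theta y-\lambda x},\qquad \lambda=\ell_*\theta^2+1/x_0,\qquad
  H=\sum_iV_i\psi_i ,
\]
with $\psi_i=\psi(x_i,y_i)$. From Eqs.~(\ref{eq:balance}) and (\ref{eq:motion}) and $1+z\le e^z$,
\begin{align*}
  \frac{d}{dt}(V_i\psi_i)
  &=\psi_i\int_{S_i}[1+\theta(y-y_i)]\,\Phi\,dy-\psi_i(Q_i+\lambda v_iV_i)\\
  &\le\int_{S_i}\psi\Phi\,dy-\psi_i(Q_i+\lambda v_iV_i).
\end{align*}
Because $\lambda\ge\ell\theta^2$, Eq.~(\ref{eq:diff}) shows that $\int\psi\Phi\,dy$ does not increase with $x$ between the dunes. The weighted flux absorbed by all the dunes is therefore at most the weighted flux emitted by the inlet and the horns. The horns of dune $i$ emit at most $Q_i\psi_i\cosh(\theta w_i/2)$. Hence, between events,
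\[
  \dot H\le e^{\theta W/2}F(0)
  +\sum_i\psi_i\left[Q_i\left(\cosh\frac{\theta w_i}2-1\right)-\lambda v_iV_i\right].
\]
Since $\cosh z-1\le4z^2/7$ for $|z|\le1$, the first term in the bracket is at most $Q_+\theta^2w_i^2/7\le\ell_*\theta^2v_iV_i$. The sum is then at most $-v_-H/x_0$.

A coalescence does not increase $H$, because $\psi$ is convex, and neither does a removal. A new dune adds at most $e^{\theta W/2}$ times its volume. Integrating with Eq.~(\ref{eq:supply}) we obtain, at all times,
\[
  H\le e^{\theta W/2}\,(Jx_0/v_-+V_0).
\]
A dune at $(x_0,y)$ contributes at least $V_-\exp(\theta y-\ell_*\theta^2x_0-1)$ to $H$. Therefore
\[
  y-W/2\le\ell_*\theta x_0+\Lambda/\theta .
\]
The choice $\theta=\min\{\sqrt{\Lambda/\ell_*x_0},\,2/w_+\}$ and the same argument for $-y$ give Eq.~(\ref{eq:envelope}). The stability of the single dune has played no role.

\emph{Wind direction.} We show that at any time $t_0$ there is a section $X\le L_*$ beyond which all the dunes starve. For each dune present at $t_0$, place a fictitious source of strength $q=Q_+$ at $\xi=x_i+v_+\tau$. Place one more, of strength $q=J+N_*Q_+$, at $\xi=v_+\tau$; it stands for the inlet and for the dunes that enter later. The total strength is at most $F_*$. The function
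\[
  \varphi(X)=\sum_{\xi<X}\frac{q}{\sqrt{4\pi\ell(X-\xi)}}
\]
therefore satisfies
\[
  \int_0^{L_*}\varphi\,dX\le F_*\sqrt{L_*/\pi\ell}\le\kappa L_*/4 .
\]
So $\varphi>\kappa/2$ on at most half of $[0,L_*]$. The points that lie within a distance $v_+\tau+d$ downwind of the inlet or of a dune fill at most a third of this interval. We choose $X$ outside both sets.

Now follow the field from $t_0$ to $t_0+\tau$. A coalescence puts the new dune between its parents. Hence the dunes upwind of $X$ stay upwind of $X-d$, those downwind of $X$ stay downwind of it, and the two groups do not merge. Trace each upwind dune back in time through its more advanced parent at every coalescence. Either it comes from a dune present at $t_0$, a different one for each, or it is one of at most $N_*$ dunes that have not passed $v_+\tau$. In both cases it has not passed its fictitious source. Since absorption only lowers the flux,
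\[
  \Phi(X,y)\le\varphi(X)\le\kappa/2\qquad\text{for all }y .
\]
The downwind group, of cross--section $C'$ and volume $\cV'$, intercepts at most $\kappa C'/2$ of this flux and leaks at least $\kappa C'$. By Eq.~(\ref{eq:third}),
\[
  \dot\cV'\le-\tfrac12K\,\cV'^{\,1/3}.
\]
As $\cV'(t_0)\le\cV_*$, the group has vanished by $t_0+\tau$. At that time no dune lies beyond $X\le L_*$. This proves Eq.~(\ref{eq:reach}) for $t\ge\tau$, since $t_0$ was arbitrary. For $t<\tau$ no dune has passed $v_+\tau<L_*$.

For large $J$, with $V_0=O(J)$, the distance $L_*$ grows like $J^6$. We do not claim that this exponent is optimal, but it cannot be less than 2. Indeed, let a single stable dune travel on the axis of a uniform influx larger than $Q(w_-)/w_-$. The flux near the axis stays above this value over a distance proportional to $W^2/\ell$, and there the dune cannot shrink to $w_-$.

\subsection{Fields without size selection}
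\label{sec:free}

Coalescence can produce very large dunes, for which Eq.~(\ref{eq:leak}) is weak. These, however, carry much sand themselves, and this is enough to exclude an infinite homogeneous corridor. Let $\cL(L)$ be the occupied length of the dunes in $0\le x\le L$.

\emph{In the coalescence model, with no upper bound on the dune sizes, for every $L>4g$,}
\begin{equation}
  \frac{\av{\cL(L)}}L\le2\sqrt{\frac gL}
  +\frac{10\,J}{3\left[\pi\beta\ell Q_-^2\ln(L/4g)\right]^{1/3}} .
  \label{eq:thin}
\end{equation}
The right--hand side tends to zero as $L\to\infty$. In a corridor with a non--zero dune density and statistics independent of $x$, the left--hand side would stay bounded away from zero.

We begin with the total transport, by the wind and by the dunes,
\[
  T=\int_0^{L+g}F\,dx+\beta\sum_{x_i<L+g}w_i^2 .
\]
Let $\chi(x)=\max(L+g-x,0)$. The flux $F$ drops by $\dot V_i$ at dune $i$. An integration by parts therefore gives, between events,
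\[
  \frac d{dt}\sum_iV_i\chi(x_i)=(L+g)F(0)-T .
\]
A new dune adds $L+g$ times its volume to the sum. Removals do not increase it, nor do coalescences, because $\chi$ is convex. The sum is never negative, so
\begin{equation}
  \av T\le J(L+g)\le\tfrac54JL .
  \label{eq:transport}
\end{equation}

Next we bound $T$ from below at any instant at which $\cL(L)=gM>2\sqrt{gL}$. In particular $M>4$. Let $x_1<\dots<x_M$ be the starting points of the bands. In each interval $(x_k,x_k+g)$ choose a section $X_k$, free of dune centres, at which $F$ does not exceed its mean over the interval. With $X_0=0$, call $[X_{k-1},X_k)$ the $k$-th block, and let $s_k$ be the largest width in it. Denoting by $\bar F$ and $\overline{s^2}$ the means of $F(X_k)$ and $s_k^2$ over $k$, we have
\begin{equation}
  T\ge M\left(g\bar F+\beta\overline{s^2}\right)
  \ge3M\left(\tfrac14g^2\beta\,\bar F^2\,\overline{s^2}\right)^{1/3}.
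  \label{eq:amgm}
\end{equation}
The second step is the inequality of the arithmetic and geometric means.

The leak of the dunes in the blocks $k-n+1,\dots,k$ passes through $X_k$. Eqs.~(\ref{eq:leak}) and (\ref{eq:capn}) thus give, for $n\le k$,
\[
  F(X_k)\,\max_{k-n<j\le k}s_j\ge\tfrac12Q_-w_-\sqrt n .
\]
At least $M/2$ indices have $F(X_k)\le2\bar F$. For a given $n\le M/4$, at least $M/4$ of these also have $k\ge n$. Each of them has, among its last $n$ blocks, one with
\[
  z_j:=\left(\frac{4\bar Fs_j}{Q_-w_-}\right)^2\ge n .
\]
A block can serve at most $n$ indices, so at least $M/4n$ blocks have $z_j\ge n$. Summing over $n$,
\[
  \sum_jz_j\ge\sum_{1\le n\le M/4}\frac M{4n}\ge\frac M4\ln\frac M4
  \ge\frac M8\ln\frac L{4g}.
\]
This means that $\bar F^2\,\overline{s^2}\ge Q_-^2w_-^2\ln(L/4g)/128$. We insert this and $w_-^2=\pi\ell g$ into Eq.~(\ref{eq:amgm}) and find
\[
  T\ge\tfrac38\,\cL(L)\left[\pi\beta\ell Q_-^2\ln(L/4g)\right]^{1/3}.
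\]
At every instant either this inequality holds or $\cL(L)\le2\sqrt{gL}$. Averaging over time with Eq.~(\ref{eq:transport}) gives Eq.~(\ref{eq:thin}).

The same derivation applies to every general model in which $\dot x_iV_i\ge\beta w_i^2$ and no event other than an injection increases $\sum_iV_i\chi(x_i)$. In particular it allows the calving of dunes on the downwind side.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with simulated and real fields}

Ref.~\cite{lima} uses $b=0.05$, $c\approx15.6\,\Phi_0$, $W=4$ km, an influx of $0.15\,\Phi_0$ and 10 dunes per km$^2$. For illustration we take widths between 20 m and 200 m, $Q=0.15\,\Phi_0w$ and $J=\Phi_0\times1$ km, which corresponds to entering dunes about 100 m wide. A volume $V_0$ of a few dunes is negligible in $\Lambda$.

For any $\ell\le5$ m we then have $\ell_*\approx5.5$ m. The envelope is thus set by the transfer of sand to the horns, and not by the much weaker diffusion of the grains estimated in Ref.~\cite{elbelrhiti}. According to Eq.~(\ref{eq:envelope}), no dune can be more than about 4.1 km outside the stripe at $x=50$ km. At 300 km, the length of the Moroccan field, the limit is about 10.6 km, which is an angle of $2^\circ$. Under a steady wind, coalescing dunes of bounded size are therefore necessarily collimated.

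The constants in Eqs.~(\ref{eq:volume}), (\ref{eq:length}), (\ref{eq:reach}) and (\ref{eq:thin}) cover the most favourable arrangement of the dunes and are generous. With the values above, $J/\kappa\approx130$ km, and the permitted length far exceeds any desert. Our results thus do not conflict with the homogeneous stretches found in nature \cite{elbelrhiti} or in simulations \cite{robson}. They show that, with a finite source and a diffusing flux, such a stretch cannot continue indefinitely, and they limit how fast its length can grow with the supply.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We have proved a quantitative form of the confinement found numerically by Lima et al. It holds for every dune of a size--selected field, at all times, and for stable and unstable outflux laws. The field is also confined in the wind direction. More generally, no collision or calving rule that selects a size lets a supply $J$ sustain more than of order $J^3$ dunes, or a typical occupied length of more than order $J^2$. Without size selection, the occupied fraction of a coalescing corridor still tends to zero.

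Some questions remain open. The exponents 3 and 2 are attained by a simplified member of the class, and we have not shown that the coalescence model attains them. The largest distance that a dune of this model can reach lies between the orders $J^2$ and $J^6$. It would also be of interest to extend the lateral bound to calving and to a wind of variable direction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
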